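# Closed formulas for all irreducible projections in tensor powers of the permutation representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassidy gave an explicit formula for the orthogonal projection of $(\mathbb C^n)^{\otimes k}$ onto an $S_n$-isotypic component whose Young diagram has exactly $k$ boxes below the first row, assuming $n\ge 2k$. We remove both restrictions and also split the isotypic components. For all $n$ and $k$ we give closed formulas for a complete system of orthogonal matrix units of $\mathrm{End}_{S_n}((\mathbb C^n)^{\otimes k})$, and hence for the projection onto every irreducible subrepresentation. In the first formula, Cassidy's sign is replaced by a determinant in the contents of two horizontal strips. In the second, the scalar weights factor completely. As applications we obtain explicit matrix units for every semisimple complex partition algebra, and a Murnaghan–Nakayama type rule for all spherical functions of the injection scheme.

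## 1. Introduction

For a partition $\lambda$, let $V^\lambda$ be the irreducible representation of $S_{|\lambda|}$, with character $\chi^\lambda$ and dimension $d_\lambda$. Put $h_\lambda=|\lambda|!/d_\lambda$ and $\bar\lambda=(\lambda_2,\lambda_3,\dots)$. Write $\kappa\prec\lambda$ if $\lambda/\kappa$ is a possibly empty horizontal strip, that is, if $\bar\lambda\subseteq\kappa\subseteq\lambda$. Let $(n)_r=n(n-1)\cdots(n-r+1)$.

For an injection $I:[k]\to[n]$ put $e_I=e_{I(1)}\otimes\dots\otimes e_{I(k)}$. By Pieri's rule these tensors span the multiplicity-free $S_n\times S_k$-module
$$D_k(n)\cong\bigoplus_{\nu\vdash n,\ \lambda\vdash k,\ \lambda\prec\nu}V^\nu\otimes V^\lambda .$$
Let $Q_{\nu,\lambda}$ be the orthogonal projection of $(\mathbb C^n)^{\otimes k}$ onto the summand $(\nu,\lambda)$.

Two injections $I,I'$ determine a partial bijection $I'^{-1}I$, which sends $i$ to $j$ when $I(i)=I'(j)$. The *rank* of a partial bijection $\pi$, always denoted $t$, is the size of its domain. For a partial bijection $\pi$ of $[k]$, let $P_\pi$ be the matrix with entry $1$ at $(e_{I'},e_I)$ when $I'^{-1}I=\pi$, and all other entries $0$. This is Cassidy's $P^{\rm strict}$ for a set partition with $2k-t$ blocks.

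### 1.1 Previous results

The main theorem of Cassidy [C1] states that for $\lambda\vdash k$, $n\ge2k$ and $\nu=(n-k,\lambda)$,
$$Q_{\nu,\lambda}=d_\nu\sum_\pi\frac{(-1)^{k-t}}{(n)_{2k-t}}\Big(\sum_{\tau\in S_k,\ \tau\supseteq\pi}\chi^\lambda(\tau)\Big)P_\pi . \tag{1}$$
This is the form used in the subsequent applications [C2, C3]. The range $n<2k$ is raised as a question in [C1, §1.2.1]. The closest other results I know are the following.

- Benkart and Halverson [BH] had treated the case $\nu=(n-k,k)$. Martin and Woodcock [MW] studied the central idempotent that splits $\mathbb CS_k$ off the partition algebra. It corresponds to the sum of the projections (1).
- Hamaker and Rhoades [HRh] evaluate $\sum_{g\supseteq\pi}\chi^\nu(g)$ as a signed count of ribbon tilings. This computes the entries of the isotypic projection $\sum_\lambda Q_{\nu,\lambda}$, but does not split it.
- Up to normalization, the entries of $Q_{\nu,\lambda}$ are the spherical functions of the injection scheme. For $k=n-1$, Strahov [S] found a Murnaghan–Nakayama rule and a Jacobi–Trudi identity for them. Dukes, Ihringer and Lindzey [DIL] gave a general formula as a signed sum over a whole sphere of the scheme and a column group in $S_n$. They point out that expressions like Strahov's were not known for $2\le k\le n-2$.
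- Enyang [E] gave seminormal matrices for the generators of the partition algebra. These are used for its Fourier transform in [FND]. They describe the action of the generators, rather than closed expansions of the matrix units.

### 1.2 The projection formula

The boxes of a horizontal strip have distinct contents (column minus row), and two contents differ by $1$ only when the boxes are adjacent in a row. We identify a horizontal strip with its set of contents.

For finite sets of integers $A=\{a_1,\dots,a_r\}$ and $B$, define
$$f_B(z)=\prod_{b\in B}\frac{b+1-z}{b-z},\qquad F(A,B)=\prod_{a\in A}f_B(a),$$
$$Z(A,B)=\frac{\det\big[f_B(a_i)(a_i+1)^{j-1}-a_i^{\,j-1}\big]_{i,j=1}^r}{\det\big[a_i^{\,j-1}\big]_{i,j=1}^r},\qquad Z(\varnothing,B)=1 .$$
Common factors in $f_B$ are cancelled before evaluation. No poles occur in our formulas (see Lemma 7). When $A$ and $B$ are disjoint, $F(A,B)$ is the product of the nonnegative numbers $1+1/(b-a)$.

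Up to normalization, $Z$ is Kostov's determinant for the partial domain-wall partition function of the rational six-vertex model [K, FW]. We use nothing from that theory.

Let $\pi$ be a partial bijection of $[k]$ with domain $K$, and let $\kappa\vdash t$. Let $\varepsilon_\kappa^K$ be the primitive central idempotent of type $\kappa$ in $\mathbb C\,\mathrm{Sym}(K)$. Put
$$\chi^{\lambda,\kappa}(\pi)=\sum_{\tau\in S_k,\ \tau\supseteq\pi}\chi^\lambda(\tau\,\varepsilon^K_\kappa),\qquad W_\pi=\sum_{\pi'\supseteq\pi}P_{\pi'} .$$

**Theorem 1.** Let $n\ge k$, $\nu\vdash n$, $\lambda\vdash k$ and $\lambda\prec\nu$. Then
$$Q_{\nu,\lambda}=d_\nu\sum_{\pi:\ 2k-t\le n}\ \sum_{\kappa\vdash t,\ \kappa\prec\lambda}\frac{Z(\lambda/\kappa,\nu/\lambda)}{(n)_{2k-t}}\,\chi^{\lambda,\kappa}(\pi)\,P_\pi . \tag{2}$$
Moreover, with $\mu=\bar\nu$,
$$Q_{\nu,\lambda}=\frac{h_\mu}{h_\lambda^2\,F(\lambda/\mu,\nu/\lambda)}\sum_\pi\ \sum_{\substack{\kappa\vdash t\\ \kappa\prec\lambda,\ \kappa\subseteq\mu}}\frac{F(\mu/\kappa,\lambda/\mu)}{\prod_{a\in\mu/\kappa}(a-\nu_1-1)}\,\chi^{\lambda,\kappa}(\pi)\,W_\pi . \tag{3}$$

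As in (1), only characters of symmetric groups of degree at most $k$ occur. Cassidy's theorem is the case $\bar\nu=\lambda$, $n\ge2k$, where $Z=(-1)^{k-t}$.

**Example.** Take $\nu=(n-1,1)$, $\lambda=(2)$ and $n\ge4$, a case not covered by (1). Here $f_{\nu/\lambda}(0)=0$ and $f_{\nu/\lambda}(1)=(n-2)/2$. For $t=2,1,0$ we get $Z=1,\ (n-4)/2,\ 3-n$. Both (2) and (3) give the matrix entries
$$\frac1n,\qquad \frac{n-4}{2n(n-2)},\qquad \frac{-2}{n(n-2)}.$$

Theorem 1 is a diagonal case of our main result, stated next.

## 2. All matrix units

### 2.1 Standard facts and notation

We use the following facts; see [CST]. We work over $\mathbb R$, where the $V^\lambda$ are absolutely irreducible, and complexify at the end. Let $S_{(t,l]}$ be the group of permutations of $\{t+1,\dots,l\}$.

For $\kappa\vdash t$ contained in $\lambda\vdash l$, the $S_{(t,l]}$-module $V^{\lambda/\kappa}$ has an orthonormal basis $v_T$ indexed by standard tableaux. Write $c_i$ for the content of $i$ in $T$, and put $\delta_i=c_{i+1}-c_i$. Young's orthogonal form is
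$$s_iv_T=\delta_i^{-1}v_T+\sqrt{1-\delta_i^{-2}}\;v_{s_iT},\qquad s_i=(i\ \,i{+}1).$$
Cutting tableaux after the entry $l$ gives
$$V^{\nu/\kappa}=\bigoplus_{\lambda\vdash l}V^{\lambda/\kappa}\otimes V^{\nu/\lambda}.$$
By Pieri's rule, the invariants of $V^{\lambda/\kappa}$ form a line if $\kappa\prec\lambda$, and vanish otherwise. Finally, the Jucys–Murphy element $J_i=\sum_{a<i}(a\ i)$ acts on $v_T\in V^\lambda$ by $c_i$.

For $\kappa\prec\lambda$ put
$$u_{\lambda/\kappa}=\frac1{\sqrt{(l-t)!}}\sum_T\ \prod_{t<i<j\le l}\sqrt{1+\frac1{c_j-c_i}}\ \ v_T . \tag{4}$$
This is an invariant unit vector (Lemma 6). For an injection $X:[t]\to[l]$, define the isometry
$$U^\lambda_\kappa(X):V^\kappa\to V^\lambda,\qquad y\mapsto g\,(y\otimes u_{\lambda/\kappa}),$$
where $g\in S_l$ is any extension of $X$. Then
$$U^\lambda_\kappa(gX\sigma)=g\,U^\lambda_\kappa(X)\,\sigma\qquad(g\in S_l,\ \sigma\in S_t). \tag{5}$$

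Let $\lambda\vdash l$ and $\lambda'\vdash l'$. Write a partial bijection $\pi$ from $[l]$ to $[l']$ as $X'X^{-1}$, with injections $X:[t]\to[l]$ and $X':[t]\to[l']$. For $\kappa\vdash t$ with $\kappa\prec\lambda$ and $\kappa\prec\lambda'$, set
$$\Gamma_\kappa(\pi)=\sqrt{(l-t)!\,(l'-t)!}\;\,U^{\lambda'}_\kappa(X')\,U^\lambda_\kappa(X)^*\ :\ V^\lambda\to V^{\lambda'} .$$
This operator does not involve $n$. By (5) it is independent of the choice of $X,X'$, and $\Gamma_\kappa(\sigma'\pi\sigma)=\sigma'\Gamma_\kappa(\pi)\sigma$.

When $\lambda=\lambda'$, we have on $V^\lambda$
$$\Gamma_\kappa(\pi)=\sum_{\tau\supseteq\pi}\tau\,\varepsilon_\kappa^K,\qquad \sum_\kappa\Gamma_\kappa(\pi)=\sum_{\tau\supseteq\pi}\tau,\qquad \operatorname{tr}\Gamma_\kappa(\pi)=\chi^{\lambda,\kappa}(\pi). \tag{6}$$
Indeed, by equivariance we may take $\pi=\mathrm{id}_{[t]}$. Both sides of the first identity are then $(l-t)!$ times the projection onto $V^\kappa\otimes u_{\lambda/\kappa}$. The other two identities follow.

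### 2.2 The main theorem

Let $p$ be a set partition of $[k]$ into $l$ blocks, numbered in order of their minima. For an injection $I:[l]\to[n]$, let $e_{p,I}$ be the basis tensor with index $I(i)$ throughout the $i$th block. Every standard basis tensor arises exactly once in this way.

Given $p,p'$ and a partial bijection $\pi$ from $[l]$ to $[l']$, let $P_\pi$ have entry $1$ at $(e_{p',I'},e_{p,I})$ when $I'^{-1}I=\pi$, and $0$ elsewhere. As $p,p',\pi$ vary, these are all the operators $P^{\rm strict}$, that is, the images of the orbit basis of the partition algebra. Again put $W_\pi=\sum_{\pi'\supseteq\pi}P_{\pi'}$.

For $\nu\vdash n$, let $\mathcal S_\nu$ be the set of pairs $s=(p,T)$, where $T$ is a standard tableau of some shape $\lambda\prec\nu$ and $|\lambda|$ is the number of blocks of $p$.

**Theorem 2.** For all $n,k\ge1$, the algebra $\mathrm{End}_{S_n}((\mathbb C^n)^{\otimes k})$ has a basis $E^\nu_{s's}$ ($\nu\vdash n$; $s,s'\in\mathcal S_\nu$) such that
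$$E^\nu_{ab}E^{\nu'}_{cd}=\delta_{\nu\nu'}\delta_{bc}E^\nu_{ad},\qquad (E^\nu_{ab})^*=E^\nu_{ba},$$
and $E^\nu_{ss}$ projects onto a single copy of $V^\nu$. For $s=(p,T)$ and $s'=(p',T')$, of shapes $\lambda\vdash l$ and $\lambda'\vdash l'$, the element $E^\nu_{s's}$ is given by each of the following formulas.

**(a) Determinant formula.** Put $\gamma=\lambda\cap\lambda'$, $\delta=\lambda\cup\lambda'$ and
$$\Theta_\kappa=F(\gamma/\kappa,\delta/\gamma)\,F(\delta/\gamma,\nu/\delta)\,F(\lambda/\gamma,\lambda'/\gamma)\,F(\lambda'/\gamma,\lambda/\gamma).$$
Then
$$E^\nu_{s's}=d_\nu\sum_{\pi:\ l+l'-t\le n}\ \sum_{\substack{\kappa\vdash t\\ \kappa\prec\lambda,\lambda'}}\frac{\sqrt{\Theta_\kappa}\;Z(\gamma/\kappa,\nu/\delta)}{(n)_{l+l'-t}}\,\langle\Gamma_\kappa(\pi)v_T,v_{T'}\rangle\,P_\pi . \tag{7}$$

**(b) Product formula.** Put $\mu=\bar\nu$ and
$$g_\kappa(\lambda)=\frac1{h_\lambda}\sqrt{\frac{F(\mu/\kappa,\lambda/\mu)}{F(\lambda/\mu,\nu/\lambda)}} .$$
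Then
$$E^\nu_{s's}=h_\mu\sum_\pi\ \sum_{\substack{\kappa\vdash t,\ \kappa\subseteq\mu\\ \kappa\prec\lambda,\lambda'}}\frac{g_\kappa(\lambda)\,g_\kappa(\lambda')}{\prod_{a\in\mu/\kappa}(a-\nu_1-1)}\,\langle\Gamma_\kappa(\pi)v_T,v_{T'}\rangle\,W_\pi . \tag{8}$$

It follows that the orthogonal projections onto subrepresentations isomorphic to $V^\nu$ are exactly the operators $\sum_{s,s'} z_{s'}\bar z_sE^\nu_{s's}$, with $z$ a unit vector. The isotypic projection is $\sum_sE^\nu_{ss}$.

The existence of matrix units is standard. What is new is their evaluation (7)–(8).

### 2.3 Consequences

As in [C1], let $A_k(n)\subseteq D_k(n)$ be the common kernel of the $k$ maps that delete one factor of a basis tensor.

**Corollary 3.** For every $n\ge k$,
$$A_k(n)\cong\bigoplus_{\lambda\vdash k,\ \lambda_1\le n-k}V^{(n-k,\lambda)}\otimes V^\lambda .$$
Formula (1), restricted to the terms with $2k-t\le n$, holds for every summand. If $n<2k$, the kernel of $\mathbb CS_k\to\mathrm{End}\,A_k(n)$ is the two-sided ideal generated by $\sum_{\sigma\in S_{n-k+1}}\sigma$.

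This answers the question in [C1, §1.2.1]. The range $n\ge k+\lambda_1$ is optimal, since otherwise $(n-k,\lambda)$ is not a partition.

**Corollary 4.** Fix $\mu$ and take $\nu=(n-|\mu|,\mu)$ with $n\ge 2k$. After multiplication by
$$\sqrt{F(\lambda/\mu,\nu/\lambda)\big/F(\lambda'/\mu,\nu/\lambda')},$$
the coefficients in (8) are rational functions of $n$ with poles only in $\{0,1,\dots,2k-2\}$. For any complex $\xi$ outside this set, putting $n=\xi$ gives a basis of matrix units of the partition algebra $P_k(\xi)$.

The excluded values are exactly those for which $P_k(\xi)$ is not semisimple [MS, HRa].

Finally, let $\iota:[k]\to[n]$ be the inclusion. The spherical functions of the injection scheme are
$$\omega^{\nu,\lambda}(I)=\langle Q_{\nu,\lambda}e_I,e_\iota\rangle\big/\langle Q_{\nu,\lambda}e_\iota,e_\iota\rangle .$$
The digraph on $[n]$ with arcs $i\to I(i)$ consists of cycles and $n-k$ paths, where isolated vertices count as paths. Let $\alpha$ be the partition formed by the cycle lengths. Let $r_j$ be the number of paths with at least $j$ arcs, and choose $q\ge0$ with $r_{q+1}=0$.

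**Corollary 5 (Murnaghan–Nakayama type rule).** For all $k\le n$,
$$\omega^{\nu,\lambda}(I)=\frac{\prod_{j=0}^q(r_j-r_{j+1})!}{d_\lambda\,(n-k)!}\ \sum\ \chi^{\lambda^q}(\alpha)\prod_{j=1}^qZ\big(\lambda^{j-1}/\lambda^j,\ \lambda^{j-2}/\lambda^{j-1}\big).$$
Here $\lambda^{-1}=\nu$, and the sum is over chains $\lambda=\lambda^0\succ\lambda^1\succ\dots\succ\lambda^q$ with $|\lambda^{j-1}/\lambda^j|=r_j$.

Thus the paths are removed by horizontal strips with weights $Z$, and the cycles are then removed by border strips as usual. This supplies a rule of the first kind mentioned in [DIL]. We do not address the Jacobi–Trudi question. For $k=n-1$ the weights are $Z(\{a\},\{b\})=1/(b-a)$, and in that case Strahov's rule has a more compact product form.

## 3. Preliminary lemmas

The first lemma is classical in substance; we prove it to fix the normalization. Using Young's orthogonal form to compute spherical functions follows Strahov [S] and, before him, Greene.

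**Lemma 6.** Let $\kappa\prec\lambda$, of sizes $t$ and $l$. Then $u_{\lambda/\kappa}$ is an invariant unit vector. For $t\le m\le l$,
$$u_{\lambda/\kappa}=\sum_{\substack{\eta\vdash m\\ \kappa\subseteq\eta\subseteq\lambda}}\beta(\kappa,\eta,\lambda)\,u_{\eta/\kappa}\otimes u_{\lambda/\eta},\qquad \beta(\kappa,\eta,\lambda)=\sqrt{\frac{F(\eta/\kappa,\lambda/\eta)}{\binom{l-t}{m-t}}}>0 . \tag{9}$$

*Proof.* If $i$ and $i+1$ share a row of $T$, then $s_i$ fixes $v_T$. Otherwise the coefficients of $v_T$ and $v_{s_iT}$ in (4) are in the ratio $\sqrt{1+\delta_i^{-1}}:\sqrt{1-\delta_i^{-1}}$. Young's $2\times2$ matrix fixes this combination. This proves invariance.

For the norm, sum $\prod_{i<j}\frac{c_j-c_i+1}{c_j-c_i}$ over all orderings of the contents. Antisymmetrization kills every part of the numerator of degree lower than the Vandermonde determinant, so the sum is $(l-t)!$. A nonstandard ordering has $c_j=c_i-1$ for some $i<j$, and contributes $0$. Hence the norm is $1$.

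Standard orderings contribute positive numbers. Splitting the product in (4) at $m$ gives (9). ∎

Averaging over a group is the orthogonal projection onto its invariants. So for any $\kappa\prec\eta\prec\lambda$, Pieri's rule and (9) give
$$\operatorname*{avg}_{g\in S_{(t,l]}}\ g\,(u_{\eta/\kappa}\otimes u_{\lambda/\eta})=\begin{cases}\beta(\kappa,\eta,\lambda)\,u_{\lambda/\kappa}&\text{if }\kappa\prec\lambda,\\ 0&\text{otherwise.}\end{cases} \tag{10}$$

**Lemma 7.** Let $\kappa\subseteq\gamma\subseteq\delta\subseteq\nu$, with $\kappa\prec\delta$ and $\gamma\prec\nu$. Then $f_{\nu/\delta}$ has no pole in $\gamma/\kappa$, and
$$Z(\gamma/\kappa,\nu/\delta)=\sum_{\substack{\kappa\subseteq\eta\subseteq\gamma\\ \eta\prec\nu}}(-1)^{|\eta/\kappa|}\,F(\eta/\kappa,\gamma/\eta)\,F(\gamma/\eta,\nu/\delta). \tag{11}$$

*Proof.* In this proof $\delta_i$ denotes the $i$th part of $\delta$. Put $G=\gamma/\kappa$ and $B=\nu/\delta$. Telescoping along rows gives
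$$f_B(z)=\prod_{i:\ \nu_i>\delta_i}\frac{\nu_i+1-i-z}{\delta_i+1-i-z}. \tag{12}$$
A box of $\delta$ with content $\delta_i+1-i$ has the form $(i-h,\ \delta_i+1-h)$ with $h\ge1$. There is a box of $\delta$ directly below it, so it is not in the horizontal strip $\delta/\kappa$. Thus no denominator in (12) vanishes on $G$.

Expanding the determinant by linearity in each row, and using Vandermonde's formula, we get
$$Z(G,B)=\sum_{J\subseteq G}(-1)^{|G\setminus J|}\,F(G\setminus J,J)\,F(J,B).$$
The factor $F(G\setminus J,J)$ vanishes if a box of $J$ lies immediately to the left of a box of $G\setminus J$. The remaining sets are $J=\gamma/\eta$, where $\kappa_i\le\eta_i\le\gamma_i$ for all $i$. Each such $\eta$ is a partition because $\kappa\prec\gamma$.

Suppose $\eta\not\prec\nu$. Then $\eta_i<\nu_{i+1}\le\gamma_i$ for some $i$, so $J$ contains the box $(i,\nu_{i+1})$. Since $\delta_{i+1}\le\kappa_i<\nu_{i+1}$, row $i+1$ contributes a factor to (12). Its numerator vanishes at the content of this box. Hence $F(J,B)=0$, and (11) follows. ∎

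Call a function of an injection $I:[l]\to[n]$ *harmonic* if, for each $j$, it sums to zero over the $n-l+1$ possible values of $I(j)$ when the other values are fixed.

**Lemma 8.** Let $\lambda\prec\nu$. The function $I\mapsto U^\nu_\lambda(I)$ is harmonic if and only if $\lambda=\bar\nu$.

*Proof.* The case $l=0$ is trivial. Otherwise, by (5), it suffices to sum over $I(l)$ with $I(i)=i$ for $i<l$. The vectors $y\otimes u_{\lambda/\eta}$, with $\eta\vdash l-1$, $\eta\subset\lambda$ and $y\in V^\eta$, span $V^\lambda$. On such a vector the sum equals
$$(n-l+1)\ y\otimes\operatorname*{avg}_{g\in S_{(l-1,n]}}g\,(u_{\lambda/\eta}\otimes u_{\nu/\lambda}).$$
By (10), the average is nonzero exactly when $\bar\nu\subseteq\eta$. Such an $\eta$ exists exactly when $\lambda\neq\bar\nu$. ∎

## 4. Proof of Theorem 2(a)

For $s=(p,T)\in\mathcal S_\nu$ of shape $\lambda\vdash l$, define the $S_n$-map
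$$\phi_s:V^\nu\to(\mathbb R^n)^{\otimes k},\qquad \phi_s(y)=\sqrt{\frac{d_\nu}{(n)_l}}\ \sum_I\langle y,U^\nu_\lambda(I)v_T\rangle\,e_{p,I}.$$
If $p\ne p'$, then $\phi_{s'}^*\phi_s=0$. If $p=p'$, then $\phi_{s'}^*\phi_s$ is a scalar by Schur's lemma, and its trace is
$$d_\nu\langle v_T\otimes u_{\nu/\lambda},\ v_{T'}\otimes u_{\nu/\lambda'}\rangle=d_\nu\delta_{TT'}.$$
So the $\phi_s$ are isometries with mutually orthogonal images.

For fixed $p$, the span of the $e_{p,I}$ is $\mathrm{Ind}_{S_{(l,n]}}^{S_n}1$. By Frobenius reciprocity and Pieri's rule it contains $V^\nu$ with multiplicity $\sum_{\lambda\vdash l,\ \lambda\prec\nu}d_\lambda$. Hence the images of all the $\phi_s$ fill the tensor space.

Therefore the operators $E^\nu_{s's}=\phi_{s'}\phi_s^*$ form a basis with the stated properties. Their only possibly nonzero entries are
$$\langle E^\nu_{s's}e_{p,I},e_{p',I'}\rangle=\frac{d_\nu}{\sqrt{(n)_l(n)_{l'}}}\ \big\langle U^\nu_{\lambda'}(I')^*U^\nu_\lambda(I)\,v_T,\ v_{T'}\big\rangle . \tag{13}$$
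Formula (7) now follows from the next proposition.

**Proposition 9.** Let $\lambda,\lambda'\prec\nu$, and let $\pi=I'^{-1}I$ have rank $t$. Then
$$U^\nu_{\lambda'}(I')^*U^\nu_\lambda(I)=\frac{\sqrt{(n)_l(n)_{l'}}}{(n)_{l+l'-t}}\sum_{\substack{\kappa\vdash t\\ \kappa\prec\lambda,\lambda'}}\sqrt{\Theta_\kappa}\ Z(\gamma/\kappa,\nu/\delta)\ \Gamma_\kappa(\pi). \tag{14}$$

*Proof.* **Step 1: reduction to a scalar.** By (5) we may assume that $I(i)=I'(i)=i$ for $i\le t$. The other values of $I$ and $I'$ form disjoint subsets $A,A'$ of $\Omega=\{t+1,\dots,n\}$. Put $N=n-t$, $r=|A|=l-t$ and $r'=|A'|=l'-t$. Let $M$ be the left side of (14).

For $\sigma\in S_{(t,l]}$ we have $I\sigma=gI$ for a permutation $g$ of $A$, and $gI'=I'$. Hence $M\sigma=M$. Similarly $\sigma'M=M$ for $\sigma'\in S_{(t,l']}$. So $M$ is determined by its matrix coefficients between vectors $y\otimes u_{\lambda/\kappa}$ and $y'\otimes u_{\lambda'/\kappa'}$.

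In $V^\nu=\bigoplus_{\kappa\vdash t}V^\kappa\otimes V^{\nu/\kappa}$ we have
$$U^\nu_\lambda(I)(y\otimes u_{\lambda/\kappa})=y\otimes x_A,\qquad x_A=g\,(u_{\lambda/\kappa}\otimes u_{\nu/\lambda}),$$
where $g$ is any permutation of $\Omega$ carrying $\{t+1,\dots,l\}$ to $A$. Define $x'_{A'}$ in the same way from $\lambda'$. Distinct $\kappa$ give orthogonal vectors, so
$$M=\frac1{\sqrt{r!\,r'!}}\sum_{\kappa\vdash t,\ \kappa\prec\lambda,\lambda'}\langle x_A,x'_{A'}\rangle\,\Gamma_\kappa(\pi). \tag{15}$$

**Step 2: inclusion–exclusion.** Fix $\kappa$. The inner product in (15) is the same for all disjoint pairs of subsets of sizes $r,r'$. As in the theory of the Johnson scheme, we write the indicator of disjointness as $\sum_{C\subseteq A\cap A'}(-1)^{|C|}$. This gives
$$\frac{(N)_{r+r'}}{r!\,r'!}\,\langle x_A,x'_{A'}\rangle=\sum_{C\subseteq\Omega}(-1)^{|C|}\Big\langle\sum_{\substack{D\supseteq C\\|D|=r}}x_D,\ \sum_{\substack{D'\supseteq C\\|D'|=r'}}x'_{D'}\Big\rangle .$$
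The summand depends only on $j=|C|$. Take $C=\{t+1,\dots,t+j\}$ with $j\le\min(r,r')$.

The sum $\sum_{D\supseteq C}x_D$ is $\binom{N-j}{r-j}$ times the average of $u_{\lambda/\kappa}\otimes u_{\nu/\lambda}$ over $S_{(t+j,n]}$. Split $u_{\lambda/\kappa}$ by (9), average by (10), and use $\binom{N-j}{r-j}/\binom rj=\binom Nr/\binom Nj$. The result is
$$\sum_{D\supseteq C}x_D=\sqrt{\frac{\binom Nr}{\binom Nj}}\ \sum_{\eta}\sqrt{F(\eta/\kappa,\lambda/\eta)\,F(\lambda/\eta,\nu/\lambda)}\ \ u_{\eta/\kappa}\otimes u_{\nu/\eta},$$
where $\eta\vdash t+j$, $\kappa\subseteq\eta\subseteq\lambda$ and $\eta\prec\nu$.

The vectors $u_{\eta/\kappa}\otimes u_{\nu/\eta}$ are orthonormal, and there are $\binom Nj$ sets $C$ of size $j$. Hence
$$\frac{\langle x_A,x'_{A'}\rangle}{\sqrt{r!\,r'!}}=\frac{\sqrt{(N)_r(N)_{r'}}}{(N)_{r+r'}}\sum_{\substack{\kappa\subseteq\eta\subseteq\gamma\\ \eta\prec\nu}}(-1)^{|\eta/\kappa|}\sqrt{R_\eta}, \tag{16}$$
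where
$$R_\eta=F(\eta/\kappa,\lambda/\eta)\,F(\lambda/\eta,\nu/\lambda)\,F(\eta/\kappa,\lambda'/\eta)\,F(\lambda'/\eta,\nu/\lambda').$$
Multiplying numerator and denominator by $(n)_t$ turns the prefactor in (16) into the one in (14).

**Step 3: evaluating the sum.** Since $\kappa\prec\lambda,\lambda'\prec\nu$, we have $\kappa\prec\delta$ and $\gamma\prec\nu$. Put
$$H=\eta/\kappa,\quad J=\gamma/\eta,\quad L=\lambda/\gamma,\quad L'=\lambda'/\gamma,\quad B=\nu/\delta .$$
Both $H\sqcup J\sqcup L\sqcup L'=\delta/\kappa$ and $J\sqcup L\sqcup L'\sqcup B=\nu/\eta$ are horizontal strips. So every factor $1+1/(b-a)$ in the following calculation is finite and nonnegative:
$$\begin{aligned}R_\eta&=F(H,J\cup L)\,F(J\cup L,L'\cup B)\,F(H,J\cup L')\,F(J\cup L',L\cup B)\\&=F(H,J)^2\,F(J,B)^2\cdot F(H\cup J,L\cup L')\,F(L\cup L',B)\,F(L,L')\,F(L',L)\\&=F(H,J)^2\,F(J,B)^2\,\Theta_\kappa .\end{aligned}$$
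By Lemma 7, the sum in (16) equals $\sqrt{\Theta_\kappa}\,Z(\gamma/\kappa,\nu/\delta)$. Substituting in (15) proves (14). ∎

## 5. Proof of Theorem 2(b)

Let $\mu=\bar\nu\vdash m$ and $x=\nu_1+1=n-m+1$. Every content of $\mu$ is less than $x$.

We first treat $\lambda=\lambda'=\mu$. For a partial bijection $\rho$ of $[m]$ of rank $t$, put
$$c(\rho)=\sum_{\kappa\vdash t,\ \kappa\prec\mu}\frac{\Gamma_\kappa(\rho)}{\prod_{a\in\mu/\kappa}(a-x)}\ \in\mathrm{End}\,V^\mu .$$

**Proposition 10.** For injections $I,I':[m]\to[n]$,
$$\frac{d_\nu}{(n)_m}\,U^\nu_\mu(I')^*U^\nu_\mu(I)=\frac1{h_\mu}\sum_{\rho\subseteq I'^{-1}I}c(\rho).$$

*Proof.* Write $U=U^\nu_\mu$. Let $\Phi$ be the sum on the right, and let $\Psi=U(I')^*U(I)$. Both depend only on $\pi=I'^{-1}I$.

**Step 1: $\Phi$ is harmonic in $I'$.** Fix $I$, an index $j$, and the values of $I'$ away from $j$. Let $\pi_0$ be the part of $I'^{-1}I$ with image in $[m]\setminus\{j\}$. There are $x$ possible values of $I'(j)$, and $I(i)$ is one of them exactly when $i\notin\operatorname{dom}\pi_0$. So the sum of $\Phi$ over $I'(j)$ is
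$$\sum_{\rho\subseteq\pi_0}\Big[x\,c(\rho)+\sum_{i\notin\operatorname{dom}\pi_0}c(\rho\cup\{i\mapsto j\})\Big].$$

Extend the inner sum to all $i\notin\operatorname{dom}\rho$, and subtract the extra terms. In an extra term put $a=\pi_0(i)$ and $\tilde\rho=\rho\cup\{i\mapsto a\}\subseteq\pi_0$. Then $\rho\cup\{i\mapsto j\}=(a\ j)\tilde\rho$. Reindexing the extra terms by $(\tilde\rho,a)$ gives
$$\sum_{\rho\subseteq\pi_0}\Big[\Big(x-\sum_{a\in\operatorname{im}\rho}(a\ j)\Big)c(\rho)+\sum_{i\notin\operatorname{dom}\rho}c(\rho\cup\{i\mapsto j\})\Big].$$

We show that each bracket vanishes. By equivariance take $\rho=\mathrm{id}_{[t]}$ and $j=t+1$. Let $\Sigma_t$ be the sum of the elements of $S_{(t,m]}$. By (6) and the action of the Jucys–Murphy elements,
$$c(\mathrm{id}_{[t]})=\prod_{i=t+1}^m(J_i-x)^{-1}\ \Sigma_t .$$
The bracket is
$$(x-J_{t+1})\,c(\mathrm{id}_{[t]})+c(\mathrm{id}_{[t+1]})\Big(1+\sum_{i=t+2}^m(t{+}1\ \,i)\Big).$$
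This is zero, because $\Sigma_{t+1}\big(1+\sum_{i=t+2}^m(t{+}1\ \,i)\big)=\Sigma_t$.

**Step 2: $\Phi$ is a multiple of $\Psi$.** We have $\Phi(\sigma'\pi\sigma)=\sigma'\Phi(\pi)\sigma$, and the same for $\Psi$. By Schur's lemma $\Phi(\mathrm{id})$ is a scalar $C$, while $\Psi(\mathrm{id})=1$. So $\Phi-C\Psi$ vanishes in rank $m$. It is harmonic in $I'$, by Step 1 and Lemma 8.

If $\pi=I'^{-1}I$ has smaller rank, sum over $I'(j)$ for some $j\notin\operatorname{im}\pi$. At least one value gives $\pi$, and every value not giving $\pi$ gives a larger rank. Downward induction on the rank yields $\Phi=C\Psi$.

**Step 3: the constant.** Multiply on the right by $U(I)^*$ and sum over $I$. In $\Phi$, a term $\rho$ of rank less than $m$ leaves a value of $I$ unconstrained, so it contributes $0$ by Lemma 8. A permutation $\tau$ contributes $\tau\,U(I'\tau)^*=U(I')^*$. The total is $m!\,U(I')^*$.

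On the other hand, Schur's lemma gives $\sum_IU(I)U(I)^*=(n)_md_\mu/d_\nu$. Hence $C=h_\mu d_\nu/(n)_m$. ∎

Now let $\lambda\vdash l$ be any partition with $\lambda\prec\nu$. Then $\mu\prec\lambda$ and $\mu\prec\nu$. For injections $X:[m]\to[l]$ and $I:[l]\to[n]$, equations (9) and (5) give
$$U^\nu_\mu(IX)=\sum_{\eta\vdash l,\ \mu\subseteq\eta\subseteq\nu}\beta(\mu,\eta,\nu)\,U^\nu_\eta(I)\,U^\eta_\mu(X).$$
By Schur's lemma, $\sum_XU^\eta_\mu(X)U^\lambda_\mu(X)^*=\delta_{\eta\lambda}(l)_md_\mu/d_\lambda$. Therefore
$$U^\nu_\lambda(I)=b_\lambda\sum_XU^\nu_\mu(IX)\,U^\lambda_\mu(X)^*,\qquad b_\lambda=\frac{d_\lambda}{\beta(\mu,\lambda,\nu)\,(l)_m\,d_\mu}.$$
Apply this to $\lambda$ and $\lambda'$, and use Proposition 10:
$$\frac{d_\nu}{(n)_m}U^\nu_{\lambda'}(I')^*U^\nu_\lambda(I)=\frac{b_\lambda b_{\lambda'}}{h_\mu}\sum_{X,X'}\ \sum_{\rho\subseteq(I'X')^{-1}IX}U^{\lambda'}_\mu(X')\,c(\rho)\,U^\lambda_\mu(X)^* . \tag{17}$$

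Group the terms according to $\pi=X'\rho X^{-1}\subseteq I'^{-1}I$. For each $\pi$, fix injections $Y,Y'$ from $[t]$ with $\pi=Y'Y^{-1}$. In its group, $X$ and $X'$ range independently over injections whose images contain those of $Y$ and $Y'$ respectively, and
$$\Gamma_\kappa(\rho)=(m-t)!\ U^\mu_\kappa(X'^{-1}Y')\,U^\mu_\kappa(X^{-1}Y)^* .$$

There are $m!\binom{l-t}{m-t}$ such $X$. By (5), the product $U^\lambda_\mu(X)U^\mu_\kappa(X^{-1}Y)$ depends on $X$ only through its image. When $Y$ is the inclusion, its average over $X$ is computed by (10), and the general case follows by (5). Thus
$$\sum_XU^\lambda_\mu(X)\,U^\mu_\kappa(X^{-1}Y)=m!\sqrt{\tbinom{l-t}{m-t}F(\mu/\kappa,\lambda/\mu)}\ \ U^\lambda_\kappa(Y)$$
if $\kappa\prec\lambda$, and the sum is zero otherwise. The same holds for $X'$.

Multiply (17) by $(n)_m/\sqrt{(n)_l(n)_{l'}}$ to obtain the operator in (13). The coefficient of $\Gamma_\kappa(\pi)$ is then $h_\mu^{-1}\prod_{a\in\mu/\kappa}(a-x)^{-1}$ times one factor for $\lambda$ and one for $\lambda'$. The factor for $\lambda$ is
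$$\sqrt{\frac{(n)_m}{(n)_l}}\ b_\lambda\ m!\ \sqrt{\binom{l-t}{m-t}\frac{(m-t)!}{(l-t)!}\,F(\mu/\kappa,\lambda/\mu)} .$$
Since
$$\beta(\mu,\lambda,\nu)^2=(l-m)!\,F(\lambda/\mu,\nu/\lambda)\,\frac{(n)_m}{(n)_l},$$
this factor equals $h_\mu\, g_\kappa(\lambda)$.

Finally, the entry of $W_\pi$ at $(e_{p',I'},e_{p,I})$ is the indicator of $\pi\subseteq I'^{-1}I$. This proves (8) and completes the proof of Theorem 2. ∎

## 6. Proofs of Theorem 1 and the corollaries

**Proof of Theorem 1.** Let $p$ be the partition of $[k]$ into singletons. By (5), the map
$$y\otimes v\mapsto\sum_I\langle y,U^\nu_\lambda(I)v\rangle\,e_I$$
is $S_n\times S_k$-equivariant. So the images of the $\phi_{(p,T)}$, with $T$ of shape $\lambda$, span the summand $V^\nu\otimes V^\lambda$ of $D_k(n)$. Thus $Q_{\nu,\lambda}=\sum_TE^\nu_{(p,T),(p,T)}$.

When $\lambda=\lambda'$ we have $\gamma=\delta=\lambda$ and $\Theta_\kappa=1$. Summing (7) and (8) over $T$, and using (6), gives (2) and (3). ∎

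**Proof of Corollary 3.** The space $A_k(n)$ consists of the elements of $D_k(n)$ whose coefficient functions are harmonic. It is an $S_n\times S_k$-submodule of a multiplicity-free module, so it is a sum of summands $(\nu,\lambda)$. By Lemma 8 these are exactly the summands with $\bar\nu=\lambda$.

For such a summand, the only term in (11) is $\eta=\lambda$. Hence $Z(\lambda/\kappa,\nu/\lambda)=(-1)^{k-t}$, and (6) turns (2) into (1).

The kernel is the sum of the simple ideals of $\mathbb CS_k$ with $\lambda_1\ge n-k+1$. By Pieri's rule these are exactly the $\lambda$ for which $V^\lambda$ has a nonzero $S_{n-k+1}$-invariant vector. They therefore form the ideal generated by the stated symmetrizer. ∎

**Proof of Corollary 4.** For $n\ge2k$, the algebra $P_k(n)$ is isomorphic to $\mathrm{End}_{S_n}((\mathbb C^n)^{\otimes k})$ by Jones's theorem; see [BH]. Each $W_\pi$ is an integer combination of diagrams that does not depend on $n$. The index sets do not depend on $n$ either, because here $\lambda\prec\nu$ is equivalent to $\mu\prec\lambda$. The rescaling preserves the multiplication rule of the matrix units.

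Put $m=|\mu|$. Telescoping the first row of $\nu/\lambda'$ shows that $F(\lambda'/\mu,\nu/\lambda')$ is a positive constant times $\prod_{a\in\lambda'/\mu}(n-m-a)$. So each scalar coefficient in the rescaled sum (8) is a constant divided by
$$\prod_{a\in\lambda'/\mu}(n-m-a)\prod_{a\in\mu/\kappa}(n-m+1-a).$$
For a factor in the first product, $m\le k-1$ and $-m\le a\le k-1$. For a factor in the second, $|a|\le m-1\le k-1$. Hence all poles lie in $\{0,\dots,2k-2\}$.

The structure constants of $P_k(n)$ are polynomials in $n$. The multiplication rule holds for infinitely many $n$, so it holds at $n=\xi$.

Likewise, the trace of left multiplication by a diagonal unit is a rational function of $n$ equal to the positive constant $|\mathcal S_\nu|$. So the diagonal units remain nonzero at $\xi$, and the multiplication rule then makes all the units linearly independent. Their number is $\dim P_k(\xi)$, by the case $n\ge2k$. ∎

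**Proof of Corollary 5.** By (13),
$$d_\lambda\,\omega^{\nu,\lambda}(I)=\operatorname{tr}\big(U^\nu_\lambda(\iota)^*U^\nu_\lambda(I)\big).$$
Regard $I$ as the partial bijection $I\iota^{-1}$ of $[n]$. By (6) and cyclicity of the trace,
$$\chi^{\nu,\lambda}(I)=(n-k)!\,d_\lambda\,\omega^{\nu,\lambda}(I).$$

The partial bijection $\pi=\iota^{-1}I$ of $[k]$ is obtained from the digraph of $I$ by deleting the last vertex of every path. It has the same cycles, rank $k-r_1$, and path counts $r_1,r_2,\dots$. Since $r_0=n-k$, taking the trace of (14) gives
$$\chi^{\nu,\lambda}(I)=(r_0-r_1)!\sum_{\kappa\vdash k-r_1,\ \kappa\prec\lambda}Z(\lambda/\kappa,\nu/\lambda)\ \chi^{\lambda,\kappa}(\pi).$$
If $r_1=0$, this reads $\chi^{\nu,\lambda}(I)=r_0!\,\chi^\lambda(\alpha)$, which is the case $q=0$.

The function $\chi^{\lambda,\kappa}$ is invariant under conjugation. So we may relabel $\pi$ as an injection $[k-r_1]\to[k]$, and induction on $q$ completes the proof. ∎
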